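\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal regularity for perturbed population models]{Structured population models in measures -- optimal regularity with respect to a perturbation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the measure solution $\mu_t^h$ of a nonlinear structured population model depends on a parameter $h$ in the coefficients. Skrzeczkowski proved that $h\mapsto\mu_t^h$ is differentiable in the closure $Z$ of bounded measures in $(C^{1+\alpha})^*$ if $\alpha>\frac12$, the model functions are $C^{1+\alpha}$ and the kernels are $C^{2+\alpha}$. We show that this map is of class $C^{1+\alpha}$ for every $\alpha\in(0,1]$, and that $C^{1+\alpha}$ kernels suffice. The exponent is optimal, and the result extends to derivatives of any order. The first derivative is the unique solution of the linearized equation. Under Lipschitz assumptions alone, the map is differentiable at almost every $h$, and the exceptional set may contain any given null set. We also give a necessary and sufficient condition for differentiability in the flat norm, which holds whenever the initial measure is absolutely continuous.
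\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A structured population model follows the distribution of individuals over a variable such as age or size. Individuals move along this variable, die and reproduce, at rates that may depend on the whole population. Cohorts are represented by Dirac masses and the total mass is not conserved. A suitable state space is therefore the cone $\M^+(\R^+)$ of nonnegative elements of $\M(\R^+)$, the space of bounded Radon measures on $\R^+=[0,\infty)$. It is equipped with the flat metric $p_F(\mu,\mu')=\norm{\mu-\mu'}_F$, where
\[
\norm{\mu}_F=\sup\Big\{\int_{\R^+}\varphi\,d\mu:\ \varphi\in C^1(\R^+),\ \norm{\varphi}_\infty\le1,\ \norm{\varphi'}_\infty\le 1\Big\}.
\]
Well-posedness in this setting was established in \cite{GLM,GM,CCGU}.

We consider the family of problems
\begin{equation}\label{spm}
\left\{\begin{array}{ll}
\partial_t\mu_t+\partial_x\big(b^h(x,\mu_t)\mu_t\big)=c^h(x,\mu_t)\mu_t & \text{in }\R^+\times[0,T],\\[2pt]
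b^h(0,\mu_t)D_\lambda\mu_t(0)=\int_{\R^+}a^h(x,\mu_t)\,d\mu_t(x) & \text{in }[0,T],\\[2pt]
\mu_0=\nu,
\end{array}\right.
\end{equation}
where $h\in I=[-\frac12,\frac12]$ and $D_\lambda$ denotes the density with respect to the Lebesgue measure $\lambda$. We ask how smooth the solution $\mu_t^h$ is as a function of $h$. The question comes from optimal control, where gradient methods need a derivative together with some control of its continuity.

The curve $h\mapsto\delta_{(1+h)t}$ is not differentiable in the flat norm \cite[Example 3.5]{Skr}. For the linear transport equation, Gwiazda, Hille, {\L}yczek and \'Swierczewska-Gwiazda \cite{GHLS} obtained differentiability in the closure $Z$ of measures in $(C^{1+\alpha})^*$. The work closest to ours is that of Skrzeczkowski \cite{Skr}. He proved differentiability in $Z$ for \eqref{spm} when $\alpha>\frac12$, the nonlinearities are $C^{1+\alpha}$ and their kernels are $C^{2+\alpha}$. A modulus of continuity for the derivative is obtained there only for $\alpha=1$. In \cite[Section 5]{Skr} the threshold $\frac12$ is traced to the dyadic approximation used in the proof, and the question of an equation for the derivative is raised.

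Later results for measures concern transport equations on $\R^d$, without a renewal condition. Gwiazda, Hille and {\L}yczek \cite{GHL} proved $C^1$ dependence in $Z$ for nonlinearities of class $C^{3+\alpha}$ and kernels in $C^{1+\alpha}(\R^d;C^{1+\alpha}(\R^d))$. Ackleh, Saintier and Skrzeczkowski \cite{ASS} characterized the derivative as a very weak solution of a sensitivity equation. For nonlocal conservation laws with regular densities, differentiability in Lebesgue spaces is studied in \cite{CHM,FGIZ}. For size-structured models the solution operators are in general not differentiable in $L^1$, as observed by Barril, Calsina, Diekmann and Farkas \cite{BCDF}.

We prove the following results for \eqref{spm}.
\begin{itemize}
\item If the nonlinearities and kernels are $C^{1+\alpha}$, with any $\alpha\in(0,1]$, then $h\mapsto\mu^h$ is $C^{1+\alpha}$ with values in $C([0,T],Z)$. The same holds for derivatives of any order and any concave modulus (Theorem \ref{thm_smooth}). The first derivative is the unique solution of the linearized equation (Theorem \ref{thm_lin}).
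\item If the model functions are only Lipschitz, with no kernel structure, then $h\mapsto\mu^h$ is differentiable at almost every $h$. At these $h$, it is differentiable in the flat norm if and only if the singular part of $\nu$ is not displaced to first order (Theorem \ref{thm_lip}).
\item For models with kernels, differentiability at \emph{every} $h$ needs no H\"older condition. If $\nu\ll\lambda$, it holds in the flat norm and Lipschitz dependence on the structural variable is enough (Theorem \ref{thm_every}).
\end{itemize}
Neither the exponent in the first statement nor the words ``almost every'' in the second can be improved.

We do not discretize time. Instead we label individuals by their initial state or time of birth, and solve for their positions and weights. This bookkeeping is classical in population dynamics \cite{CS,DGHKMT,BCDF}. The labels do not move with $h$, so the resulting equations can be differentiated without loss of regularity. As in \cite{Skr} we use a norm of Bielecki type, and as in \cite{GHLS} we pass from characteristics to measures by expanding the test function.

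Section \ref{sec_review} fixes the setting, and Section \ref{sec_char} studies the equations along characteristics. Smooth model functions are treated in Section \ref{sec_smooth} and Lipschitz ones in Section \ref{sec_lip}. Section \ref{sec_ex} contains the examples showing optimality, and Section \ref{sec_sum} discusses the results. Two duality arguments are placed in the appendices.

\section{Review of the setting and of known results}\label{sec_review}

\subsection{Measure solutions}
Fix $T>0$ and $\nu\in\M^+(\R^+)$. The letter $f$ stands for any of $a,b,c$. Throughout the paper we assume:
\begin{description}
\item[(L1)] $|f^h(x,\mu)|\le\kappa$ for all $h\in I$, $x\in\R^+$, $\mu\in\M^+(\R^+)$.
\item[(L2)] For each $R$ there is $L_R$ such that, for measures of mass at most $R$,
\[
|f^h(x,\mu)-f^{h'}(x',\mu')|\le L_R\big(|h-h'|+|x-x'|+p_F(\mu,\mu')\big).
\]
\item[(L3)] $a^h(x,\mu)\ge0$ and $b^h(0,\mu)>0$ for all $h\in I$, $x\in\R^+$, $\mu\in\M^+(\R^+)$.
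\end{description}
These are the usual conditions for well-posedness (compare \cite{GLM} and \cite[Theorem 2.4]{Skr}), together with Lipschitz dependence on $h$. Constants $C$ and $\beta$ may change from line to line. They depend only on $T$, $\nu$ and the model functions.

\begin{defn}
A narrowly continuous curve $\mu:[0,T]\to\M^+(\R^+)$ is a \emph{measure solution} of \eqref{spm} if, with $f_s=f^h(\cdot,\mu_s)$,
\begin{equation}\label{weak}
\int\varphi(t,\cdot)\,d\mu_t-\int\varphi(0,\cdot)\,d\nu
=\int_0^t\!\!\int\big(\partial_s\varphi+b_s\partial_x\varphi+c_s\varphi+a_s\varphi(s,0)\big)\,d\mu_s\,ds
\end{equation}
for all $t\in[0,T]$ and $\varphi\in C^1_b([0,T]\times\R^+)$.
\end{defn}

Some of our results require a kernel representation:
\begin{description}
\item[(K)] There are bounded Lipschitz functions $F_a,F_b,F_c:\R\times\R\times\R^n\to\R$ and $K:\R^3\to\R^n$ such that
\[
f^h(x,\mu)=F_f\Big(h,x,\int_{\R^+}K(h,x,y)\,d\mu(y)\Big).
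\]
\end{description}
The last argument of $F_f$ is denoted by $z$. Note that (K) implies (L1) and (L2).

\subsection{Spaces for the derivatives}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)>0$. Then $\omega(r)/r$ is nonincreasing, so
\begin{equation}\label{mod}
\omega(Cr)\le C\omega(r)\quad(C\ge1),\qquad \min(r,1)\le\omega(r)/\omega(1).
\end{equation}
For $k\ge1$, the space $C^{k,\omega}$ consists of the functions with bounded derivatives of orders $0,\dots,k$ for which
\[
[D^k\varphi]_\omega=\sup_{x\ne y}\frac{|D^k\varphi(x)-D^k\varphi(y)|}{\omega(|x-y|)}<\infty .
\]
Its norm is the largest of these bounds. Derivatives at endpoints of intervals are one-sided. For $\omega(r)=r^\alpha$ we write $C^{k+\alpha}$.

Let $Z^{k,\omega}$ be the closure of $\M(\R^+)$ in $(C^{k,\omega}(\R^+))^*$. Let $Z_F$ be its closure in $(C^1_b(\R^+))^*$, that is, its completion in the flat norm. The space $Z$ of \cite{GHLS,Skr} is $Z^{1,\omega}$ with $\omega(r)=r^\alpha$. If $\sigma$ belongs to one of these spaces, then
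\begin{equation}\label{bpc}
\pair{\sigma}{\varphi_i}\to\pair{\sigma}{\varphi}
\end{equation}
whenever $\varphi_i\to\varphi$ pointwise and $\varphi_i,\varphi$ stay bounded in the corresponding space of test functions. For measures this is dominated convergence, and the general case follows by density.

\subsection{The affine perturbation}
In \cite{Skr} the model functions have the form
\begin{equation}\label{affine}
f^h(x,\mu)=F^0\Big(x,\int K_{F^0}(x,y)\,d\mu(y)\Big)+hF_P\Big(x,\int K_{F_P}(x,y)\,d\mu(y)\Big),
\end{equation}
with all functions defined on $\R^+\times\R^+$. We recall the main result for comparison only.

\begin{thm}[{\cite[Theorem 4.2]{Skr}}]\label{thm_old}
Assume \textup{(L3)} and \eqref{affine}, with $F^0,F_P\in C^{1+\alpha}$ and $K_{F^0},K_{F_P}\in C^{2+\alpha}$ for $f=a,b,c$. If $\alpha>\frac12$, then $h\mapsto\mu_t^h$ is differentiable in $Z$.
\end{thm}

If the functions in \eqref{affine} are $C^{1+\alpha}$, then (K) holds with $n=6$ and $F_f,K\in C^{1+\alpha}$. To see this, extend each function, one variable at a time, by
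\begin{equation}\label{refl}
g(-x)=3g(x)-2g(2x),\qquad x>0,
\end{equation}
an operation which is bounded on $C^{1,\omega}$. Then collect the six kernels in one vector, and replace the factor $h$ by a function in $C_c^\infty(\R)$ equal to $h$ on $I$.

\section{Properties of the equations along characteristics}\label{sec_char}

An individual present at time $0$ receives its initial state $\ell\ge0$ as a label. An individual born at time $s>0$ receives the label $\ell=-s$. Thus the label $\ell$ appears at time $\tau(\ell)=\max(-\ell,0)$ in the state $\ell^+=\max(\ell,0)$. Put
\[
\Lambda_t=[-t,\infty),\qquad m=\nu+\lambda|_{[-T,0)},\qquad \mathcal D=\{(t,\ell):0\le t\le T,\ \ell\in\Lambda_t\}.
\]
Let $\B$ be the Banach space of bounded Borel functions on $\mathcal D$ with the supremum norm. For $g\in\B$ write
\[
|g|_t=\int_{\Lambda_t}|g(t,\ell)|\,dm(\ell),\qquad \norm{g}_*=\sup_{0\le t\le T}|g|_t .
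\]
Three positive operators on $\B$ describe summation over the population, evolution along a characteristic, and birth:
\[
Sg(t)=\int_{\Lambda_t}g(t,\ell)\,dm(\ell),\qquad Jg(t,\ell)=\int_{\tau(\ell)}^tg(s,\ell)\,ds,\qquad Ng(t,\ell)=\mathbf 1_{\ell<0}\,Sg(\tau(\ell)).
\]
Here $Sg$ is regarded as a function on $\mathcal D$ that does not depend on $\ell$. By Fubini's theorem,
\begin{equation}\label{volt}
|Jg|_t\le\int_0^t|g|_s\,ds,\qquad |Ng|_t\le\int_0^t|g|_s\,ds .
\end{equation}

The unknown is a pair $u=(Y,W)\in\B^2$, and we write $|u|=|Y|+|W|$. It determines the positions $X=\ell^++Y$ and the measures
\begin{equation}\label{push}
\mu_t[u]=X(t,\cdot)_\#\big(W(t,\cdot)\,m|_{\Lambda_t}\big).
\end{equation}
With $\hat f(t,\ell)=f^h(X(t,\ell),\mu_t[u])$, the equations are
\begin{equation}\label{lag}
Y=J\hat b,\qquad W=\mathbf 1_{\ell\ge0}+N(\hat aW)+J(\hat cW).
\end{equation}

\begin{thm}\label{thm_char}
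For each $h\in I$, system \eqref{lag} has exactly one solution $u^h\in\B^2$ with $X\ge0$ and $W\ge0$. The curve $\mu_t^h=\mu_t[u^h]$ is the unique measure solution of \eqref{spm}. Moreover,
\begin{equation}\label{liph}
\norm{u^h}_\infty\le C,\qquad \norm{u^h-u^{h'}}_\infty\le C|h-h'|,\qquad p_F(\mu_t^h,\mu_s^h)\le C|t-s|.
\end{equation}
\end{thm}

The birth term contains no integration in time, so it is not small in the supremum norm even for small $T$. By \eqref{volt} it is small after integration over labels. We therefore combine two norms. Set
\[
V=(J+N)(\Id+S).
\]

\begin{lem}\label{lem_V}
Let $\beta>0$. There is an equivalent norm on $\B$, monotone with respect to $|g|$, in which $\beta V$ has norm at most $\frac12$. Moreover:
\begin{enumerate}
\item If $g,r\in\B$ are nonnegative and $g\le r+\beta Vg$, then $g\le\sum_{i\ge0}(\beta V)^ir$, and
\[
\norm{g}_\infty\le C\norm{r}_\infty,\qquad \norm{g}_*\le C\norm{r}_*.
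\]
\item If $\cL$ is a linear operator on $\B^2$ with $|\cL v|\le\beta V|v|$, then $\Id-\cL$ has an inverse of norm at most $C$.
\end{enumerate}
The constant $C$ depends only on $\beta$, $T$ and $M=m(\Lambda_T)$.
\end{lem}

\begin{proof}
For $\gamma\ge1$ let $P(g)=\sup_{\mathcal D}e^{-\gamma t}|g|$ and $Q(g)=\sup_te^{-\gamma t}|g|_t$, so that $Q\le MP$. The function $G=g+Sg$ satisfies $P(G)\le P(g)+Q(g)$ and $Q(G)\le(1+M)Q(g)$. Also $P(JG)\le P(G)/\gamma$ and $P(NG)\le Q(G)$. Together with \eqref{volt} this gives
\[
P(Vg)\le\frac{P(g)+Q(g)}{\gamma}+(1+M)Q(g),\qquad Q(Vg)\le\frac{2(1+M)}{\gamma}Q(g).
\]
Hence $V$ has norm $O(\gamma^{-1/2})$ with respect to $P+\sqrt\gamma\,Q$. Choose $\gamma$ so large that $\beta V$ has norm at most $\frac12$ with respect to this norm and to the seminorm $Q$. Statement (1) follows by iterating the inequality, since $V$ is positive. Statement (2) follows from the Neumann series.
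\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char}]
For arbitrary $u\in\B^2$, let $\Phi^+(h,u)$ be the right-hand side of \eqref{lag} with the following changes: $X,W$ are replaced by $X^+,W^+$ in \eqref{push} and in $\hat f$, and $N(\hat aW)$ is replaced by $N(\hat aW^+)$. The functions $\hat f$ are Borel, because $(\M^+(\R^+),p_F)$ is separable and $p_F$ is a supremum over countably many test functions.

The second component of $\Phi^+(h,u)$ is bounded in modulus by $1+\kappa V|W|$. Let $\overline W=\sum_i(\kappa V)^i1\in\B$. The closed set $\mathcal K=\{u:|W|\le\overline W\}$ is then invariant under $\Phi^+(h,\cdot)$. For $u,u'\in\mathcal K$ the associated measures have bounded mass and their flat distance is at most $CS|u-u'|$. So (L2) gives
\[
|\Phi^+(h,u)-\Phi^+(h',u')|\le C|h-h'|+\beta V|u-u'|.
\]
By Lemma \ref{lem_V}, $\Phi^+(h,\cdot)$ has a unique fixed point $u^h\in\mathcal K$, and the first two bounds in \eqref{liph} hold.

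For the fixed point we have $W(\tau(\ell),\ell)\ge0$ and $W(t,\ell)=W(\tau(\ell),\ell)e^{J\hat c(t,\ell)}$, so $W\ge0$. The Lipschitz function $X(\cdot,\ell)$ starts at $\ell^+\ge 0$. By (L3), its derivative is positive almost everywhere on the set where $X<0$, so $X\ge0$. Hence $u^h$ solves \eqref{lag}. Conversely, a solution of \eqref{lag} with $X,W\ge0$ satisfies $W\le1+\kappa VW$. It therefore lies in $\mathcal K$ and equals $u^h$.

The functions $X$ and $W$ are Lipschitz in $t$, uniformly in $\ell$, and $m(\Lambda_t\setminus\Lambda_s)=t-s$ for $s<t$. This gives narrow continuity and the last bound in \eqref{liph}. For a test function $\varphi$ we have
\[
\frac{d}{ds}\big(\varphi(s,X)W\big)=\big(\partial_s\varphi+\hat b\,\partial_x\varphi+\hat c\,\varphi\big)(s,X)\,W.
\]
Integrating over $s\in[\tau(\ell),t]$ and then over $\ell\in\Lambda_t$ yields \eqref{weak}. Uniqueness of measure solutions is proved in Appendix \ref{app_A}.
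\end{proof}

For fixed $h$, extend $b_t=b^h(\cdot,\mu_t^h)$ to $x<0$ by the value $b_t(0)$. Let $\Psi_{s,t}$ be its flow from time $s$ to time $t\ge s$. If $L$ is a Lipschitz constant of all $b_t$, then
\begin{equation}\label{flow}
|\Psi_{s,t}(x)-x|\le\kappa(t-s),\qquad e^{-L(t-s)}\le\partial_x\Psi_{s,t}\le e^{L(t-s)}\quad\text{a.e.}
\end{equation}

\begin{lem}\label{lem_bilip}
For each $h$ and $t$, the map $\ell\mapsto X^h(t,\ell)$ is increasing and bi-Lipschitz on $\Lambda_t$.
\end{lem}

\begin{proof}
For $\ell\ge0$ we have $X(t,\ell)=\Psi_{0,t}(\ell)$, and \eqref{flow} applies. For $0\le s<s'\le t$,
\[
X(t,-s)-X(t,-s')=\Psi_{s',t}\big(X(s',-s)\big)-\Psi_{s',t}(0).
\]
By continuity and (L3), $b_*=\min_tb_t(0)>0$. Since $b_*-LX\le\partial_tX\le\kappa$, we get
\[
b_*e^{-LT}(s'-s)\le X(s',-s)\le\kappa(s'-s).
\]
Another application of \eqref{flow} finishes the proof.
\end{proof}

\section{Nonlinear problem with smooth model functions}\label{sec_smooth}

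We now state the main result.

\begin{thm}\label{thm_smooth}
Let $k\ge1$ and let $\omega$ be a modulus. Assume \textup{(L3)} and \textup{(K)} with $F_a,F_b,F_c,K\in C^{k,\omega}$. Then
\[
(h\mapsto\mu^h)\in C^{k,\omega}\big(I;\,C([0,T],Z^{k,\omega})\big).
\]
The map $h\mapsto u^h$ belongs to $C^{k,\omega}(I;\B^2)$. With $(\dot X,\dot W)=\partial_hu^h$, the derivative $\sigma_t=\partial_h\mu_t^h$ is given by
\begin{equation}\label{der}
\pair{\sigma_t}{\varphi}=\int_{\Lambda_t}\big(\varphi(X)\dot W+\varphi'(X)W\dot X\big)(t,\ell)\,dm(\ell).
\end{equation}
\end{thm}

Taking $k=1$ and $\omega(r)=r^\alpha$ improves Theorem \ref{thm_old}.

\begin{cor}\label{cor_main}
Let $\alpha\in(0,1]$. Assume \textup{(L3)} and \eqref{affine}, with $F^0,F_P,K_{F^0},K_{F_P}\in C^{1+\alpha}$ for $f=a,b,c$. Then $h\mapsto\mu^h$ is differentiable in $C([0,T],Z)$, and
\[
\sup_{0\le t\le T}\big\|\partial_h\mu_t^h|_{h=h_1}-\partial_h\mu_t^h|_{h=h_2}\big\|_Z\le C|h_1-h_2|^\alpha\qquad\text{for all }h_1,h_2\in I .
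\]
\end{cor}

The idea is to apply the implicit function theorem to \eqref{lag}, as Robbin did for ordinary differential equations \cite{Rob}. The unknowns appear only as arguments of the given functions, and no unknown is composed with another one. This is why no regularity is lost.

\subsection{Regularity of the right-hand side}
Under (K), the right-hand side of \eqref{lag} extends to all $(h,u)\in\R\times\B^2$. Put
\begin{gather*}
z(t,\ell)=\int_{\Lambda_t}K\big(h,X(t,\ell),X(t,\ell')\big)W(t,\ell')\,dm(\ell'),\qquad \hat f=F_f(h,X,z),\\
\Phi(h,u)=\big(J\hat b,\ \mathbf 1_{\ell\ge0}+N(\hat aW)+J(\hat cW)\big).
\end{gather*}
Then $u^h=\Phi(h,u^h)$ for $h\in I$. When $u,u'$ range over a bounded set, the values of $z$ and $\hat f$ at $(h,u)$ and $(h,u')$ differ by at most $C(\Id+S)|u-u'|$. Hence
\begin{equation}\label{lipPhi}
|\Phi(h,u)-\Phi(h,u')|\le\beta V|u-u'|.
\end{equation}

\begin{lem}\label{lem_Phi}
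If $F_a,F_b,F_c,K\in C^{k,\omega}$, then $\Phi$ is $k$ times Fr\'echet differentiable and belongs to $C^{k,\omega}$ on every ball of $\R\times\B^2$.
\end{lem}

\begin{proof}
Consider the class of maps between Banach spaces that are $C^{k,\omega}$ on every ball. It contains the bounded affine and bilinear maps. By the chain rule and \eqref{mod}, it is closed under composition.

Let $G\in C^{k,\omega}(\R^d)$, and let $g_0$ be a Borel map into $\R^d$, not necessarily bounded. The operator $g\mapsto G(g_0+g)$, acting on bounded Borel maps with the supremum norm, belongs to the class. Indeed, all derivatives of $G$ up to order $k$ are uniformly continuous. Taylor's formula therefore shows that the $j$-th derivative of the operator is
\[
(v_1,\dots,v_j)\mapsto D^jG(g_0+g)[v_1,\dots,v_j],
\]
which inherits the bounds and the modulus of $D^jG$.

The map $\Phi$ is built from such operators, products and bounded affine maps. The underlying sets are $\mathcal D$ and $\{(t,\ell,\ell'):0\le t\le T,\ \ell,\ell'\in\Lambda_t\}$.
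\end{proof}

\subsection{Proof of Theorem \ref{thm_smooth}}
By \eqref{lipPhi}, the operator $\cL^h=D_u\Phi(h,u^h)$ satisfies $|\cL^hv|\le\beta V|v|$. By Lemma \ref{lem_V}, $\Id-\cL^h$ is invertible, uniformly in $h\in I$. The implicit function theorem shows that near each point $(h,u^h)$ the solutions of $u=\Phi(h,u)$ form a $C^k$ curve. Since $h\mapsto u^h$ is continuous, it coincides locally with this curve. Thus it is $C^k$ on $I$, and
\[
\partial_hu^h=(\Id-\cL^h)^{-1}\partial_h\Phi(h,u^h).
\]
Differentiating this identity, we express $\partial_h^ku^h$ as a finite sum of compositions of $(\Id-\cL^h)^{-1}$ and derivatives of $\Phi$ of order at most $k$, evaluated at $(h,u^h)$. By Lemma \ref{lem_Phi} and \eqref{liph}, each factor is bounded and has modulus $C\omega$ in $h$. For the inverse this follows from the resolvent identity. Hence $h\mapsto u^h$ belongs to $C^{k,\omega}(I;\B^2)$.

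Now let $\norm{\varphi}_{C^{k,\omega}(\R^+)}\le1$. By the chain rule, the functions $h\mapsto\varphi(X^h(t,\ell))W^h(t,\ell)$ are bounded in $C^{k,\omega}(I)$, uniformly in $t$, $\ell$ and $\varphi$. Integration over $\Lambda_t$ shows that $h\mapsto\pair{\mu_t^h}{\varphi}$ is bounded in $C^{k,\omega}(I)$, uniformly in $t$ and $\varphi$, with first derivative \eqref{der}.

The derivatives of this function are linear in $\varphi$. They therefore define bounded functions from $[0,T]$ to $(C^{k,\omega})^*$. The Taylor remainders are uniform in $t$ and $\varphi$, so these functions are the successive derivatives of $h\mapsto\mu^h$ in the supremum norm, and the $k$-th has modulus $C\omega$. Finally, by \eqref{liph}, $\mu^h$ lies in the closed subspace $C([0,T],Z^{k,\omega})$. Hence so do its derivatives. \qed

\subsection{Equation for the derivative}
Let $k=1$ and fix $h\in I$. Write $\mu_s=\mu_s^h$, $f_s=f^h(\cdot,\mu_s)$ and $z_s(x)=\int K(h,x,y)\,d\mu_s(y)$. For $\sigma\in Z^{1,\omega}$ define
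\[
f_s[\sigma](x)=\partial_hF_f+\partial_zF_f\cdot\Big(\int\partial_hK(h,x,y)\,d\mu_s(y)+\pair{\sigma}{K(h,x,\cdot)}\Big),
\]
where the derivatives of $F_f$ are evaluated at $(h,x,z_s(x))$. The following theorem is the counterpart for \eqref{spm} of the result of \cite{ASS}.

\begin{thm}\label{thm_lin}
Under the assumptions of Theorem \ref{thm_smooth} with $k=1$, the derivative $\partial_h\mu^h$ is the only $\sigma\in C([0,T],Z^{1,\omega})$ such that
\begin{equation}\label{lin}
\begin{split}
\pair{\sigma_t}{\varphi}={}&\int_0^t\pair{\sigma_s}{b_s\varphi'+c_s\varphi+a_s\varphi(0)}\,ds\\
&+\int_0^t\!\!\int\big(b_s[\sigma_s]\varphi'+c_s[\sigma_s]\varphi+a_s[\sigma_s]\varphi(0)\big)\,d\mu_s\,ds
\end{split}
\end{equation}
for all $t\in[0,T]$ and $\varphi\in C_b^3(\R^+)$.
\end{thm}

\begin{proof}
For $\varphi$ independent of time, \eqref{weak} reads
\[
\pair{\mu_t^h-\nu}{\varphi}=\int_0^t\!\!\int_{\Lambda_s}\big(\hat b\,\varphi'(X)+\hat c\,\varphi(X)+\hat a\,\varphi(0)\big)W\,dm\,ds .
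\]
By Theorem \ref{thm_smooth} we may differentiate in $h$ under the integrals. The chain rule and \eqref{der} give $\partial_h\hat f=f_s'(X)\dot X+f_s[\sigma_s](X)$. The terms containing $f_s[\sigma_s]$ form the second line of \eqref{lin}. By \eqref{der}, the remaining terms form the first. Uniqueness is proved in Appendix \ref{app_B}.
\end{proof}

\section{Nonlinear problem with Lipschitz model functions}\label{sec_lip}

For Lipschitz data we measure the difference quotients
\[
q^\eps=(q_X,q_W)=\frac{u^{h+\eps}-u^h}{\eps},\qquad h,\,h+\eps\in I,
\]
in the weaker seminorm $\norm{\cdot}_*$. By \eqref{liph} they are uniformly bounded.

\begin{defn}
A parameter $h\in I$ is \emph{regular} if there is $\dot u=(\dot X,\dot W)\in\B^2$ such that $\norm{q^\eps-\dot u}_*\to0$ as $\eps\to0$.
\end{defn}

Let $\nu^{\rm s}$ denote the singular part of $\nu$ with respect to $\lambda$.

\begin{thm}\label{thm_lip}
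Assume only \textup{(L1)--(L3)}. Then almost every $h\in I$ is regular. At every regular $h$ the following statements hold.
\begin{enumerate}
\item For every modulus $\omega$, the map $h\mapsto\mu^h$ is differentiable in $C([0,T],Z^{1,\omega})$, with derivative \eqref{der}.
\item For fixed $t$, the map $h\mapsto\mu_t^h$ is differentiable in $Z_F$ if and only if $\dot X(t,\ell)=0$ for $\nu^{\rm s}$-almost every $\ell$.
\item If $\nu\ll\lambda$, then $h\mapsto\mu^h$ is differentiable in $C([0,T],Z_F)$.
\end{enumerate}
\end{thm}

Almost everywhere differentiability has an analogue for absolutely continuous curves in Wasserstein spaces \cite[Section 8.4]{AGS}. Our second theorem gives conditions under which there are no exceptional parameters.

\begin{thm}\label{thm_every}
Assume \textup{(L3)} and \textup{(K)}. Every $h\in I$ is regular in each of the following cases:
\begin{description}
\item[(D1)] $F_a,F_b,F_c$ and $K$ are differentiable everywhere;
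\item[(D2)] $\partial_hF_f$, $\partial_zF_f$ and $\partial_hK$ exist and are continuous, and $\nu\ll\lambda$;
\item[(D3)] $\partial_hF_f$, $\partial_zF_f$ and $\partial_hK$ exist and are continuous, $K$ does not depend on $x$, and $b^h(x,\mu)>0$ for all $h\in I$, $x\in\R^+$, $\mu\in\M^+(\R^+)$.
\end{description}
If $F_a,F_b,F_c$ and $K$ are $C^1$, then $h\mapsto\mu^h$ belongs to $C^1(I;C([0,T],Z^{1,\omega}))$ for every modulus $\omega$.
\end{thm}

In (D2) and (D3), the dependence on $x$ and $y$ is only Lipschitz. Case (D3) covers size-structured models with a positive growth rate and finitely many environmental variables, for arbitrary initial measures.

\subsection{Differentiability in $Z^{1,\omega}$}
\begin{proof}[Proof of Theorem \ref{thm_lip} up to statement (1)]
Let $g^h$ be one of the functions $\hat b$, $\hat aW$, $\hat cW$, evaluated at $(h,u^h)$. By (L2) and \eqref{liph}, it is Lipschitz in $h$ uniformly on $\mathcal D$. It is therefore jointly Borel, and for each $(t,\ell)$ it is differentiable at almost every $h$. By Fubini's theorem, for almost every $h$ the derivative $\partial_hg^h$ exists $dt\otimes dm$-almost everywhere, for all three choices of $g$. Set it equal to zero elsewhere. For such $h$, dominated convergence gives
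\[
\int_0^T\Big|\frac{g^{h+\eps}-g^h}{\eps}-\partial_hg^h\Big|_s\,ds\to0 .
\]
By \eqref{lag} and \eqref{volt}, $h$ is regular.

Now let $h$ be regular and $(Y,W)=u^h$. By \eqref{push},
\begin{equation}\label{quot}
\Big\langle\frac{\mu_t^{h+\eps}-\mu_t^h}{\eps},\varphi\Big\rangle
=\int_{\Lambda_t}\Big(\varphi(X+\eps q_X)\,q_W+W\,\frac{\varphi(X+\eps q_X)-\varphi(X)}{\eps}\Big)dm .
\end{equation}
If $\norm{\varphi}_{C^{1,\omega}}\le1$, this differs from \eqref{der} by at most $C(|\eps|+\omega(|\eps|)+\norm{q^\eps-\dot u}_*)$. The bound is uniform in $t$ and $\varphi$. The quotients belong to the closed subspace $C([0,T],Z^{1,\omega})$, so (1) follows.
\end{proof}

\subsection{Differentiability in the flat norm}
Fix a regular $h$ and write $\mu_t=\mu_t^h$. By Lemma \ref{lem_bilip} there is a bounded Borel function $\xi_t$ with $\xi_t(X(t,\ell))=\dot X(t,\ell)$. Formula \eqref{der} becomes
\begin{equation}\label{flux}
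\pair{\sigma_t}{\varphi}=\int\varphi\,d\rho_t+\int\varphi'\,dj_t,\qquad
\rho_t=X(t,\cdot)_\#\big(\dot W(t,\cdot)\,m|_{\Lambda_t}\big),\quad j_t=\xi_t\mu_t .
\end{equation}
By the same lemma, the singular part of $\mu_t$ is $X(t,\cdot)_\#(W(t,\cdot)\nu^{\rm s})$. Since $W>0$ for $\ell\ge0$, the condition in (2) is equivalent to $j_t\ll\lambda$.

For $\mu\in\M(\R^+)$ and a bounded Borel function $\xi$, put
\[
E_\eps(\mu,\xi)=\sup_\varphi\Big|\int\Big(\frac{\varphi(x+\eps\xi(x))-\varphi(x)}{\eps}-\varphi'(x)\xi(x)\Big)d\mu(x)\Big|.
\]
The supremum is over the unit ball of $C^1_b(\R^+)$, and each $\varphi$ is extended to $x<0$ by the value $\varphi(0)$.

\begin{lem}\label{lem_E}
Let $p,\eta\in C_c^\infty((0,\infty))$. Then $E_\eps(p\lambda,\eta)\to0$ as $\eps\to0$, and
\begin{equation}\label{Eest}
E_\eps(\mu,\xi)\le E_\eps(p\lambda,\eta)+2\norm{\xi\mu-\eta\mu}_{TV}+2\norm{\eta}_\infty\norm{\mu-p\lambda}_{TV}.
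\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{Eest} holds because every $\varphi$ is $1$-Lipschitz. Next,
\[
\int\frac{\varphi(x+\eps\eta)-\varphi(x)}{\eps}\,p\,dx=\int_0^1\!\!\int\varphi'(x+\theta\eps\eta)\,\eta p\,dx\,d\theta .
\]
For small $\eps$, the map $x\mapsto x+\theta\eps\eta(x)$ is a diffeomorphism of $(0,\infty)$. The image of $\eta p\lambda$ under this map has a density that tends to $\eta p$ in $L^1$, uniformly in $\theta$. Since $|\varphi'|\le1$, we get $E_\eps(p\lambda,\eta)\to0$.
\end{proof}

\begin{proof}[Proof of statements (2) and (3) of Theorem \ref{thm_lip}]
In \eqref{quot} we replace $q^\eps$ by $\dot u$, using only the Lipschitz bound for $\varphi$. This gives
\begin{equation}\label{flatest}
\Big\|\frac{\mu_t^{h+\eps}-\mu_t^h}{\eps}-\sigma_t\Big\|_{(C_b^1)^*}\le E_\eps(\mu_t,\xi_t)+C\big(|\eps|+\norm{q^\eps-\dot u}_*\big).
\end{equation}

Suppose $j_t\ll\lambda$. Then $\xi_t$ vanishes almost everywhere with respect to the singular part of $\mu_t$. So $E_\eps(\mu_t,\xi_t)=E_\eps(\mu_t^{\rm ac},\xi_t)$, where $\mu_t^{\rm ac}$ is the absolutely continuous part. Given $\delta>0$, choose first $\eta$ and then $p$ so that, for $(\mu,\xi)=(\mu_t^{\rm ac},\xi_t)$, the last two terms in \eqref{Eest} add up to less than $\delta$. It follows that $E_\eps(\mu_t,\xi_t)\to0$. By \eqref{flatest}, the quotients converge in $Z_F$.

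Conversely, suppose that the quotients converge to some $\tilde\sigma\in Z_F$. By (1), $\tilde\sigma$ agrees with \eqref{flux} on $C_b^2(\R^+)$. Let $A\subset\R^+$ be a compact null set. Choose smooth functions $0\le\psi_i\le1$, supported in a fixed bounded interval, with $\psi_i\to\mathbf 1_A$ pointwise. The functions $\varphi_i(x)=\int_0^x\psi_i$ are bounded in $C_b^1$ and tend to zero uniformly. By \eqref{bpc}, $\pair{\tilde\sigma}{\varphi_i}\to0$. By \eqref{flux}, the same limit equals $j_t(A)$. Hence $j_t$ vanishes on all compact null sets, and $j_t\ll\lambda$ by inner regularity. This proves (2).

For (3), let $\nu\ll\lambda$, so that $\mu_t$ and $j_t$ are absolutely continuous for all $t$. We claim that they are continuous in $t$ in total variation. The functions $W$ and $q_X$ are Lipschitz in time, uniformly in $\ell$ and $\eps$. Hence $\int_{\Lambda_s}|\dot X(t,\cdot)-\dot X(s,\cdot)|\,dm\le C(t-s)$ for $s<t$. Since $X(t,\cdot)=\Psi_{s,t}\circ X(s,\cdot)$ on $\Lambda_s$ and $m(\Lambda_t\setminus\Lambda_s)=t-s$, we obtain
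\[
\norm{\mu_t-(\Psi_{s,t})_\#\mu_s}_{TV}+\norm{j_t-(\Psi_{s,t})_\#j_s}_{TV}\le C(t-s).
\]
For a fixed finite measure $\pi\ll\lambda$ on $\R$, \eqref{flow} implies $\norm{(\Psi_{s,t}^{\pm1})_\#\pi-\pi}_{TV}\to0$ as $t-s\to0$. This is clear for continuous compactly supported densities, and follows in general by approximation. Using $\Psi_{s,t}$ for limits from the right and its inverse for limits from the left, we get the claim.

Consequently, the functions $\eta$ and $p$ chosen above for a given time keep the last two terms of \eqref{Eest} below $\delta$ at all nearby times. By compactness of $[0,T]$, we conclude that $\sup_tE_\eps(\mu_t,\xi_t)\to0$. Now (3) follows from \eqref{flatest}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_every}}
We first show that differentiability of the data is needed only at points visited by the solution.

\begin{lem}\label{lem_along}
Assume \textup{(L3)} and \textup{(K)}, and let $X,z$ correspond to $u^h$. Suppose that for $dt\otimes dm$-almost every $(t,\ell)$,
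\begin{itemize}
\item $F_a,F_b,F_c$ are differentiable at $(h,X(t,\ell),z(t,\ell))$, and
\item $K$ is differentiable at $(h,X(t,\ell),X(t,\ell'))$ for $m$-almost every $\ell'\in\Lambda_t$.
\end{itemize}
Then $h$ is regular.
\end{lem}

\begin{proof}
Set $DF_f$ and $DK$ equal to zero where the differentials do not exist. They are then bounded Borel functions. For $v=(y,w)\in\B^2$ define
\begin{gather*}
\dot z(t,\ell)=\int_{\Lambda_t}\Big(DK\cdot\big(1,y(t,\ell),y(t,\ell')\big)W(t,\ell')+Kw(t,\ell')\Big)dm(\ell'),\\
\dot f=DF_f\cdot(1,y,\dot z),\qquad
r^h+\cL^hv=\big(J\dot b,\ N(\dot aW+\hat aw)+J(\dot cW+\hat cw)\big),
\end{gather*}
with all functions evaluated at the points named in the statement. Here $r^h\in\B^2$ is the part independent of $v$, and $\cL^h$ is linear with $|\cL^hv|\le\beta V|v|$. By Lemma \ref{lem_V} there is $v=v^h\in\B^2$ with $v=r^h+\cL^hv$.

Consider the line $\eps\mapsto(h+\eps,u^h+\eps v)$. By dominated convergence, at almost every $(t,\ell)$ the function $z$ has derivative $\dot z$ along this line at $\eps=0$. Hence $\hat f$ has derivative $\dot f$. All difference quotients are bounded. So dominated convergence and \eqref{volt} show that
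\[
e^\eps=\frac{\Phi(h+\eps,u^h+\eps v)-u^h}{\eps}-v
\]
satisfies $\norm{e^\eps}_*\to0$. On the other hand,
\[
\eps(q^\eps-v)=\Phi(h+\eps,u^{h+\eps})-\Phi(h+\eps,u^h+\eps v)+\eps e^\eps .
\]
By \eqref{lipPhi}, $|q^\eps-v|\le|e^\eps|+\beta V|q^\eps-v|$. Lemma \ref{lem_V} now gives $\norm{q^\eps-v}_*\to0$.
\end{proof}

\begin{lem}\label{lem_curve}
Let $G(x,p)$ be Lipschitz on $\R\times\R^d$, with continuous $\partial_pG$. Let $s\mapsto(x(s),p(s))$ be a Lipschitz curve. Then $G$ is differentiable at $(x(s),p(s))$ for almost every $s$ with $x'(s)\ne0$.
\end{lem}

\begin{proof}
Let $s_0$ be an interior point at which the curve and $s\mapsto G(x(s),p(s))$ are differentiable, with $x'(s_0)\ne0$. Write $(x_0,p_0)=(x(s_0),p(s_0))$. By continuity of $\partial_pG$,
\[
G(x(s),p_0)=G(x(s),p(s))-\partial_pG(x_0,p_0)\big(p(s)-p_0\big)+o(|s-s_0|).
\]
So the left-hand side is differentiable at $s_0$. By the intermediate value theorem, every $x$ near $x_0$ equals $x(s)$ for some $s$ with $|s-s_0|\le C|x-x_0|$. Hence $G(\cdot,p_0)$ is differentiable at $x_0$. Since $\partial_pG$ is continuous, $G$ is differentiable at $(x_0,p_0)$.
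\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_every}]
We verify the hypothesis of Lemma \ref{lem_along}. In case (D1) there is nothing to check.

In case (D2), the image of $m|_{\Lambda_t}$ under $X(t,\cdot)$ is absolutely continuous by Lemma \ref{lem_bilip}. By Rademacher's theorem and the continuity of $\partial_hK$, the kernel is differentiable at $(h,x,y)$ for almost every $(x,y)$. The function $z_t(x)=\int K(h,x,y)\,d\mu_t^h(y)$ is Lipschitz in $x$. Lemma \ref{lem_curve}, with $x(s)=s$ and $p(s)=(h,z_t(s))$, shows that $F_f$ is differentiable at $(h,x,z_t(x))$ for almost every $x$.

In case (D3), $z(t,\ell)=z_t$ does not depend on $\ell$, and it is Lipschitz in $t$ by \eqref{liph}. Also $\partial_tX(t,\ell)>0$. For each $\ell$, apply Lemma \ref{lem_curve} to $F_f$ along $t\mapsto(X(t,\ell),(h,z_t))$ and to $K$ along $t\mapsto(X(t,\ell),h)$. Fubini's theorem then gives the hypothesis.

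Finally, let the data be $C^1$. With the notation of Lemma \ref{lem_along},
\[
v^{h'}-v^h=\cL^{h'}(v^{h'}-v^h)+\big(r^{h'}+\cL^{h'}v^h-r^h-\cL^hv^h\big).
\]
As $h'\to h$, the last bracket tends to zero in $\norm{\cdot}_*$, by dominated convergence and \eqref{volt}. Lemma \ref{lem_V} gives $\norm{v^{h'}-v^h}_*\to0$. By \eqref{der} and \eqref{liph}, the derivative is continuous in $C([0,T],Z^{1,\omega})$.
\end{proof}

\section{Optimality of the results}\label{sec_ex}

All models in this section have $T=1$, $a\equiv0$ and the affine form \eqref{affine}. Fix smooth functions $\eta,\chi,K_0$ on $\R$ such that:
\begin{itemize}
\item $0\le\eta\le1$, $\eta=0$ on $(-\infty,3]$ and $\eta=1$ on $[4,\infty)$;
\item $\chi$ is supported in $[0,3]$ and $\chi=1$ on $[1,2]$;
\item $K_0$ is supported in $[3,7]$ and $K_0(y)=y$ on $[4,6]$.
\end{itemize}
Unless stated otherwise, we take
\[
\nu=\delta_1+\delta_4,\qquad b^h=1+h\eta(x),\qquad c(x,\mu)=F\Big(x,\int K(x,y)\,d\mu(y)\Big),
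\]
with $F=0$ for $x\ge3$. The solution consists of an atom at $1+t$ and an atom of mass one at $4+(1+h)t$. Its total mass at time $1$ is $1+e^{\Gamma(h)}$, where
\[
\Gamma(h)=\int_0^1c(1+t,\mu_t^h)\,dt .
\]
Below, $g$ is a compactly supported Lipschitz function on $\R$.

\begin{ex}[The modulus in Theorem \ref{thm_smooth}]\label{ex_mod}
Let $F=0$. Then $\mu_1^h=\delta_2+\delta_{5+h}$ and $\pair{\partial_h^k\mu_1^h}{\varphi}=\varphi^{(k)}(5+h)$. Testing with a function such that $\varphi^{(k)}(x)=\omega(|x-5|)$ on $[4,6]$ gives
\[
\norm{\partial_h^k\mu_1^h-\partial_h^k\mu_1^h|_{h=0}}_{Z^{k,\omega}}\ge C^{-1}\omega(|h|).
\]
So the modulus cannot be improved, even for smooth data.
\end{ex}

\begin{ex}[The regularity of the data]\label{ex_data}
Take either $F=\chi(x)g(z-x-3)$ and $K=K_0(y)$, or $F=\chi(x)z$, cut off smoothly for large $|z|$, and $K=\eta(y)g(y-x-3)$. In both cases
\[
\Gamma(h)=\int_0^1g(ht)\,dt .
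\]
If $g\in C^{k,\omega}$ and $g^{(k)}(r)=\omega(|r|)$ on $[-1,1]$, then $\Gamma^{(k)}(h)-\Gamma^{(k)}(0)\ge\omega(|h|)/(k+2)$ by concavity. So even the total mass is no smoother than the data.

If $g(r)=|r|$ on $[-1,1]$, then $\Gamma(h)=|h|/2$. Thus neither $F$ nor $K$ may be merely Lipschitz in (D1). The same two models show that (D3) needs the hypothesis on $\partial_zF_f$ and the independence of $K$ from $x$. It also needs $b>0$: for $\nu=\delta_5$, $b^h=1-\eta+h\eta$ and $c=g(x-5)$, the mass at time $1$ is $e^{|h|/2}$.

The hypothesis on $\partial_zF_f$ is needed in (D2) as well. Let $\nu$ be any probability measure, $c^h=h$ and $b=1+\min(|\mu(\R^+)-1|,1)$. Then $\mu_1^h$ is the translate of $e^h\nu$ by $1+|h|/2+O(h^2)$, which is not differentiable at $h=0$.
\end{ex}

\begin{ex}[The exceptional set in Theorem \ref{thm_lip}]\label{ex_null}
Take $K=K_0(y)$ and
\[
F(x,z)=\chi(x)\,(x-1)\,g\Big(\frac{z-x-3}{x-1}\Big)\quad\text{for }x>1,\qquad F=0\quad\text{for }x\le1 .
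\]
Since $g$ has compact support, $F$ is bounded and Lipschitz. We have $c(1+t,\mu_t^h)=tg(h)$, so $\Gamma=g/2$. Hence every Lipschitz function on $I$ occurs as $\Gamma$. For each null set there is a Lipschitz function that is differentiable at none of its points \cite{Zah}. The exceptional set can therefore contain any prescribed null subset of $I$.
\end{ex}

\section{Summary, discussion and open problems}\label{sec_sum}

The restriction $\alpha>\frac12$ and the additional derivative of the kernels in Theorem \ref{thm_old} are both unnecessary. With test functions of the same class as the data, the solution is exactly as smooth in $h$ as the data are. In particular, the gradient of a functional $h\mapsto\int\varphi\,d\mu_t^h$ is $\alpha$-H\"older whenever $\varphi$ and the data are $C^{1+\alpha}$.

The strongest conceivable statement, differentiability at every $h$ under the well-posedness assumptions alone, is false by Example \ref{ex_data}. What holds is differentiability at almost every $h$, and Example \ref{ex_null} shows that no smaller class of exceptional sets will do.

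Formula \eqref{flux} gives the derivative a concrete meaning. It is $\rho_t-\partial_xj_t$, where the measure $\rho_t$ records the change in the number of individuals and $j_t$ records their displacement. At a regular $h$, the only obstruction to differentiability in the flat norm is a singular part of $j_t$.

Two questions are not treated here. The first concerns systems in which individuals can change type during their life, so that a label no longer determines a trajectory. The second is the analogue of Theorem \ref{thm_lip}(2) in several dimensions. There a singular measure can be displaced along its own support, so a different criterion is to be expected.

\appendix

\section{Uniqueness of measure solutions}\label{app_A}

We complete the proof of Theorem \ref{thm_char} by the standard duality argument. Let $\mu$ be any measure solution. Its mass is bounded by narrow continuity, and \eqref{weak} shows that it is Lipschitz in time for $p_F$. Hence the functions $f_t=f^h(\cdot,\mu_t)$ are bounded and Lipschitz in $(t,x)$. Extend them to $x<0$ by their values at $0$. The birth rate $B(t)=\int a_t\,d\mu_t$ is continuous and nonnegative.

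Define $u\in\B^2$ by
\[
\partial_tX=b_t(X),\qquad \partial_tW=c_t(X)W,
\]
with the values $X=\ell^+$ and $W=\mathbf 1_{\ell\ge0}+\mathbf 1_{\ell<0}B(\tau(\ell))$ at $t=\tau(\ell)$. By (L3), $X\ge0$ and $W\ge0$. Integrating along characteristics as in Section \ref{sec_char} and subtracting \eqref{weak}, we find that $\zeta_t=\mu_t-\mu_t[u]$ satisfies
\[
\int\varphi(t,\cdot)\,d\zeta_t=\int_0^t\!\!\int\big(\partial_s\varphi+b_s\partial_x\varphi+c_s\varphi\big)\,d\zeta_s\,ds .
\]
Let $b^\eps,c^\eps$ be mollifications of $b,c$ in $x$ at scale $\eps$. Given $\psi\in C_c^\infty(\R)$, solve
\[
\partial_s\varphi+b^\eps\partial_x\varphi+c^\eps\varphi=0,\qquad\varphi(t,\cdot)=\psi .
\]
The solution is bounded in $C_b^1$ uniformly in $\eps$, and $|b-b^\eps|+|c-c^\eps|\le C\eps$. Letting $\eps\to0$ gives $\int\psi\,d\zeta_t=0$. Thus $\mu_t=\mu_t[u]$ for all $t$. This means that $u$ solves \eqref{lag}, so $u=u^h$. \qed

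\section{Uniqueness in Theorem \ref{thm_lin}}\label{app_B}

In this appendix $\norm{\cdot}$ is the norm of $Z^{1,\omega}$. The functions $f_s(x)=F_f(h,x,z_s(x))$ are bounded in $C^{1,\omega}(\R)$, and they are continuous in $s$ in the supremum norm. The difference $\zeta$ of two solutions of \eqref{lin} satisfies
\[
\pair{\zeta_t}{\varphi}=\int_0^t\big(\pair{\zeta_s}{b_s\varphi'}+\mathcal P_s(\varphi)\big)\,ds,\qquad
|\mathcal P_s(\varphi)|\le C\norm{\zeta_s}\,\norm{\varphi}_{C^{1,\omega}},
\]
where the linear functional $\mathcal P_s$ collects all other terms. By \eqref{bpc} and narrow continuity of $\mu$, the integrand is continuous in $s$. The product rule therefore gives, for $\varphi\in C^1([0,t];C_b^3)$,
\begin{equation}\label{timedep}
\pair{\zeta_t}{\varphi(t)}=\int_0^t\big(\pair{\zeta_s}{\partial_s\varphi+b_s\partial_x\varphi}+\mathcal P_s(\varphi(s))\big)\,ds .
\end{equation}
The solution of the dual transport equation is only $C^{1,\omega}$ in $x$, so it is not an admissible test function. We regularize it and estimate the resulting commutator.

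Let $\norm{\psi}_{C^{1,\omega}}\le1$, and extend $\psi$ to $\R$ by \eqref{refl}. For $0<\eps\le1$, let $\psi^\eps$ and $b^\eps$ be mollifications in $x$ at scale $\eps$, and put $\Theta=\omega(\eps)/\eps$. Both functions are bounded in $C^{1,\omega}$. Their second derivatives in $x$ are bounded by $C\Theta$, and their third derivatives by $C\Theta/\eps$.

Let $\Psi^\eps$ be the flow of $b^\eps$ and set $\varphi(s,x)=\psi^\eps(\Psi^\eps_{s,t}(x))$. Then $\varphi\in C^1([0,t];C_b^3)$ and $\partial_s\varphi+b^\eps\partial_x\varphi=0$. We differentiate the identity
\[
\partial_x\Psi^\eps_{s,t}=\exp\int_s^t(\partial_xb_r^\eps)(\Psi^\eps_{s,r})\,dr
\]
twice and use $\Theta^2\le C\Theta/\eps$. This gives
\[
\norm{\varphi(s)}_{C^{1,\omega}}\le C,\qquad \norm{\partial_x^2\varphi}_\infty\le C\Theta,\qquad \norm{\partial_x^3\varphi}_\infty\le C\Theta/\eps .
\]

The error $e=b_s-b_s^\eps$ satisfies $\norm{e}_\infty\le C\eps$ and $\norm{e}_{C^{1,\omega}}\le C$. Hence $G=e\,\partial_x^2\varphi$ satisfies $\norm{G}_\infty\le C\omega(\eps)$ and $\norm{G'}_\infty\le C\omega(\eps)/\eps$. We use the first bound for $|x-y|\ge\eps$. For $|x-y|\le\eps$ we use the second, together with the monotonicity of $\omega(r)/r$. Both cases give $[G]_\omega\le C$. Since $\partial_x(e\,\partial_x\varphi)=e'\partial_x\varphi+G$, we conclude that
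\[
\norm{\partial_s\varphi+b_s\partial_x\varphi}_{C^{1,\omega}}=\norm{e\,\partial_x\varphi}_{C^{1,\omega}}\le C,
\]
uniformly in $\eps$ and $\psi$.

Now \eqref{timedep} yields $|\pair{\zeta_t}{\psi^\eps}|\le C\int_0^t\norm{\zeta_s}\,ds$. Let $\eps\to0$, using \eqref{bpc}, and take the supremum over $\psi$. We obtain $\norm{\zeta_t}\le C\int_0^t\norm{\zeta_s}\,ds$, so $\zeta=0$ by Gronwall's inequality. \qed

\end{document}
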